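\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The smallest prime missing from the iterated multiplicative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Form the multiplicative group modulo $n$, then the multiplicative group modulo its order, and so on. Erd\H os, Granville, Pomerance, and Spiro conjectured in 1990 that a prime $p$ divides one of the resulting moduli for almost all $n\le x$ when $p<(\log x)^{1-\ep}$, and for almost no $n\le x$ when $p>(\log x)^{1+\ep}$. We prove this conjecture. More precisely, we determine the proportion of such $n$ up to a factor $p^{o(1)}$ for all $p\le x$, and we show that the smallest prime dividing none of the moduli is $(\log n)^{1+o(1)}$ for almost all~$n$. The proof combines a sieve for prime chains with a recent bilinear estimate of OpenAI.
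\end{abstract}

\section{Introduction}

The structure of the multiplicative group $M_n=(\Z/n\Z)^\times$ is governed by the congruences $q\equiv1\pmod d$ satisfied by the primes $q$ dividing $n$. Chang and Martin~\cite{CM} determined the distribution of its smallest invariant factor. Their main difficulty was uniformity in the modulus, which they obtained for $d\le(\log x)^{1/3}$.

Uniformity becomes a much harder problem when the construction is repeated. The orders of $M_n,M_{\phi(n)},\dots$ are the iterates $\phi_1(n),\phi_2(n),\dots$ of Euler's function. Their prime factors are governed by arbitrarily long sequences of such congruences, in which a modulus may be nearly as large as the prime being counted. For a single group, it goes back to Erd\H os~\cite{E} that a prime $p$ is likely to divide $\phi(n)$ when $p$ is small compared with $\log\log n$, and unlikely when $p$ is large compared with $\log\log n$. We locate the corresponding threshold for the whole sequence.

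\begin{definition}
Put $\phi_0(n)=n$. A prime $p$ \emph{occurs below} $n$ if $p\mid\phi_k(n)$ for some $k\ge0$. Let $P(n)$ be the smallest prime that does not occur below $n$.
\end{definition}

\noindent The same primes occur if one iterates the largest invariant factor of $M_n$, the Carmichael function $\lambda(n)$, in place of $\phi(n)$.

\begin{theorem}\label{P thm}
Let $\ep>0$. For all but $o(x)$ integers $n\le x$,
\[
(\log x)^{1-\ep}<P(n)<(\log x)^{1+\ep}.
\]
\end{theorem}

We can also count, for each individual prime, the integers below which it occurs.

\begin{definition}
Let $N(x,p)$ be the number of $n\le x$ such that $p$ occurs below $n$.
\end{definition}

\begin{theorem}\label{N thm}
Let $\ep>0$. Uniformly for $x\ge3$ and all primes $p\le x$,
\[
p^{-\ep}\min\bigg\{1,\frac{\log x}p\bigg\}\ll_\ep\frac{N(x,p)}x\ll_\ep p^{\ep}\min\bigg\{1,\frac{\log x}p\bigg\}.
\]
\end{theorem}

The lower bound in Theorem~\ref{P thm} and the upper bound in Theorem~\ref{N thm} give the two halves of a conjecture of Erd\H os, Granville, Pomerance, and Spiro~\cite[Conjecture~1]{EGPS}.

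\begin{corollary}
Let $\ep>0$. Then $N(x,p)=o(x)$ uniformly for $p>(\log x)^{1+\ep}$, and $N(x,p)\sim x$ uniformly for $p<(\log x)^{1-\ep}$.
\end{corollary}

The second assertion was known for $p\le(\log x)^c$ with a small constant $c>0$~\cite[Theorem~4.5]{EGPS}. For the first, the closest earlier work is that of Ford, Konyagin, and Luca~\cite{FKL} on prime chains. Their bound gives $N(x,p)=o(x)$ once $p$ exceeds roughly $x^{\log\log\log x/\log\log x}$. They also observed that the full range would follow from their conjecture that there are $O(t)$ prime chains from $p$ to primes at most $pt$. We neither prove nor assume that conjecture.

Our argument follows the primes below which $p$ occurs as their size $X$ increases. When $\log X\le p^\ep$, this set is too thin to be controlled by theorems that discard a proportion $(\log X)^{-A}$ of the moduli. Here we develop a sieve whose exceptional sets have density a negative power of $p$. It builds on the sieve matrix of~\cite{FKL} and on Hooley's idea~\cite{H} that the Brun--Titchmarsh inequality can be improved for almost all moduli.

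When $\log X>p^\ep$, the exponent $1$ in our theorems requires an asymptotic count of the primes up to $X$ that are $1\pmod q$, for most $q\le X^{1-\delta}$. We deduce this from the marked Type~II estimate in OpenAI's preprint~\cite{O} on the Poisson--Dirichlet law for shifted primes. That estimate, quoted as Theorem~\ref{type II}, is our only nonclassical input. Otherwise we use the theorems of Brun--Titchmarsh, Siegel--Walfisz, and Bombieri--Vinogradov, and standard sieve results (see~\cite{FI}).

Section~\ref{sieve sec} contains the sieve estimates, and Section~\ref{chain sec} applies them in the range $\log X\le p^\ep$. We prove Theorem~\ref{N thm} in Section~\ref{N sec} and Theorem~\ref{P thm} in Section~\ref{P sec}. The appendix supplies the result on primes in progressions.

\section{Sieve estimates with small exceptional sets}\label{sieve sec}

The letters $p,q,\ell$ always denote primes, and $\one_{\mathbb P}$ is the indicator function of the primes.

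\begin{notation}
A \emph{chain} is a sequence of primes $q_0,\dots,q_k$, where $k\ge0$, with $q_i=m_iq_{i-1}+1$ for positive integers $m_i$, called its \emph{multipliers}. Let $\cA_p$ be the set of last terms of chains starting at $p$, and put
\[
S_p(X)=\sum_{q\in\cA_p,\ q\le X}\frac1q.
\]
A \emph{word} is a finite, possibly empty, sequence $g=(m_1,\dots,m_k)$ of integers $m_i\ge2$. Put $|g|=m_1\cdots m_k$. Applying the maps $t\mapsto m_it+1$ in turn gives a map $g(t)=|g|t+b(g)$ with $0\le b(g)<|g|$. The word is \emph{primitive} if $\gcd(|g'|,b(g'))=1$ for every prefix $g'$ of $g$, including $g$ itself.
\end{notation}

The formula for $\phi$ shows that $p$ occurs below $n$ if and only if some member of $\cA_p$ divides~$n$. The multipliers of a chain of odd primes form a primitive word. Distinct primitive words define distinct maps, because $m_k=\gcd(|g|,b(g)-1)$ recovers the last letter. We will often use the following consequence of the Brun--Titchmarsh inequality:
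\begin{equation}\label{BT}
\sum_{\substack{q\le X\\ q\equiv1\ (\mathrm{mod}\ d)}}\frac1q\ll\frac{\log\log X}{\phi(d)}\qquad(X\ge16).
\end{equation}

In part~(b) of the next lemma, each of $r$ conditions saves a power of $H$, although the hypothesis on $\xi$ is the same as in part~(a). We write $v_+=\max\{v,0\}$.

\begin{lemma}\label{test lemma}
There is an absolute constant $C_1$ with the following property. Let $X\ge C_1$ and $L=\log X$, let $r\ge1$ and $h\ge\max\{r,C_1\}$ be integers, and suppose that $C_1r(\log h)/L\le\xi\le1$. Let $\E$ denote the average over integers $t\in(X,2X]$. All words below are assumed primitive, with $|g|\le e^h$.

\smallskip
\noindent{\rm(a)} If $g_1,\dots,g_r$ are distinct, then $\E\prod_i\one_{\mathbb P}(g_i(t))\ll\xi^r$.

\smallskip
\noindent{\rm(b)} Let $1\le H\le h$. Let $\mu_1,\dots,\mu_r$ be measures on words, each of mass at most $1$, with disjoint supports and with $\mu_i(g)\le1/H$ for all $g$. Let $\nu_0(n)=\big(\sum_{d\mid n,\,d\le H^{1/8}}c_d\big)^2$, where $c_1=1$ and $c_d\in[-1,1]$. Then
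\[
\E\prod_{i=1}^r\bigg(\sum_g\mu_i(g)\,(\one_{\mathbb P}-\xi\nu_0)(g(t))\bigg)_+^2\le\big(C_1\xi^{-15}H^{-1/2}\big)^r.
\]
\end{lemma}

\begin{proof}
First fix $N$ distinct words, where $1\le N\le h^2$. Put $Z=h^{10}$ and $D=Z^{C_0/\xi}$, with $C_0$ a large absolute constant. If $C_1\ge160C_0$, then $D^{16r}\le X$. Let $\cP$ be the set of primes in $(Z,D]$ that divide none of the numbers $|g|$ and none of the nonzero numbers $|g|b(g')-|g'|b(g)$, for $g\ne g'$ among these words. Only $O(h^5)$ primes of $(Z,D]$ are omitted, so their reciprocal sum is $O(1)$.

We compare two probability models. In the first, $t$ is uniformly distributed to every modulus. The primes $\ell\in\cP$ then behave independently. Each divides a given $g(t)$ with probability $1/\ell$, and divides at most one of the $N$ values. In the second model, all the events ``$\ell\mid g(t)$'' with $\ell\in\cP$ are independent, with probability $\beta_\ell=1/(\ell-N+1)$. In both models these events are independent of the residues of $t$ to moduli at most $H$.

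Since $\beta_\ell/(1-\beta_\ell)=1/(\ell-N)$, the first model is the second conditioned on the event that no $\ell\in\cP$ divides two of the values. This event has probability at least $1-N^2\sum\beta_\ell^2\ge\frac12$. So the mean of a nonnegative function in the first model is at most twice its mean in the second.

Let $\nu(n)=(\sum_{d\mid n}\lambda_d)^2$ be Selberg's upper-bound weight for the densities $\beta_\ell$, with $\lambda_d$ supported on squarefree $d\le D$ composed of primes in $\cP$. Thus $\lambda_1=1$ and $|\lambda_d|\le1$. In the second model the variables $\nu(g(t))$ are independent, with a common mean $\bar\nu$ satisfying
\[
\frac1{\bar\nu}=\sum_d\prod_{\ell\mid d}\frac1{\ell-N}\ge(\log D)\prod_{\ell\le D,\ \ell\notin\cP}\Big(1-\frac1\ell\Big)\gg\frac{\log D}{\log Z}.
\]
Hence $\bar\nu\le\xi$ if $C_0$ is large. Their second moment is at most $\prod_{\ell\in\cP}(1+15\beta_\ell)\ll\xi^{-15}$.

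For~(a), majorize by $\prod_i\nu(g_i(t))$. This is a linear combination of indicator functions of residue classes, with coefficients of total absolute value at most $D^{2r}$. Its average over $(X,2X]$ is therefore at most $2\bar\nu^r+O(D^{2r}/X)\ll\xi^r$.

For~(b), draw $h$ independent samples from each $\mu_i$, a sample being void with the missing probability. Let $a_i(g)$ be the proportion of the $h$ samples equal to $g$. By Jensen's inequality, it suffices to prove the bound with $a_i$ in place of $\mu_i$, on average over the samples. Fix the samples and construct $\nu$ for the words drawn. Since $\one_{\mathbb P}-\xi\nu_0\le\nu_0(\nu-\bar\nu)$ on integers exceeding $X$, the product is at most
\[
\prod_{i=1}^r\bigg(\sum_ga_i(g)\,\nu_0(g(t))\big(\nu(g(t))-\bar\nu\big)\bigg)^2.
\]
This function is nonnegative, and its coefficients have total absolute value at most $D^{8r}$. Pass to the second model and condition on the values of $\nu_0$, which are at most $H^{1/4}$. As the supports are disjoint, the average is at most
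\[
2\prod_{i=1}^r\bigg(O\big(\xi^{-15}H^{1/2}\big)\sum_ga_i(g)^2\bigg)+O(D^{-8r}).
\]
Finally, the sums $\sum_ga_i(g)^2$ are independent, with means at most $1/h+1/H\le2/H$.
\end{proof}

\begin{proposition}\label{BT prop}
Let $X$ be large, $L=\log X$, $T\ge2$, and $M\ge T^{20}$. For all but $O(Xe^{-T})$ primes $q\in(X,2X]$,
\[
\sum_{\substack{M<m\le2M\\ mq+1\text{ prime}}}\frac1m\ll\frac{T+\log M}{L\log M}+M^{-1/1000}.
\]
\end{proposition}

\begin{proof}
Put $\xi=C(T+\log M)/L+M^{-1/1000}$ with $C$ a large absolute constant. The sum is always $O(1/\log M)$ by Brun--Titchmarsh. We may therefore assume that $M$ is large and $\xi\le1$, so that $M<X$.

Split $(M,2M]$ into $\lfloor M^{1/10}\rfloor$ intervals of equal length, and give each the uniform probability measure on its one-letter words. Take $H=M^{4/5}$, $h=\lceil2M\rceil$, and $r=\lceil4T/\log M\rceil$. With Selberg's usual choice of the $c_d$, the average of $\nu_0(mq+1)$ over each interval is $O(1/\log M)$, for every prime $q>X$.

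Call an interval rich for $q$ if the average of $(\one_{\mathbb P}-\xi\nu_0)(mq+1)$ over it exceeds $M^{-1/100}$. By Lemma~\ref{test lemma}(b), the number of $q$ with at least $r$ rich intervals is
\[
\ll X\big(C_1M^{1/10+2/100+15/1000-2/5}\big)^r\le XM^{-r/4}\le Xe^{-T}.
\]
For any other $q$, the sum is $\ll\xi/\log M+M^{-1/100}+rM^{-1/10}$, and $r\ll M^{1/20}$.
\end{proof}

\section{Prime chains starting at $p$, uniformly in $p$}\label{chain sec}

Our goal here is to show that $S_p(X)$ stays close to its first term $1/p$ until $\log X$ reaches a power of $p$.

\begin{proposition}\label{apriori}
There is an absolute constant $C_2$ such that, for $0<\ep<\frac12$,
\[
S_p\big(\exp(p^{\ep^2})\big)\ll_\ep p^{-1+C_2\ep}.
\]
\end{proposition}

Throughout the section $p$ is large, $o(1)$ refers to $p\to\infty$, and
\[
Y=\log p,\qquad y=\log Y,\qquad z=\sqrt Y,\qquad w=\prod_{\ell\le z}\ell=e^{O(\sqrt Y)}.
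\]

\begin{definition}
Let $B\ge1$. An interval $(X,X']$ \emph{costs at most $B$} if there is a set $\cE$ of primes with $\sum_{q\in\cE}1/q\le1/p$ such that, for every $q$, the words of the chains that start at $q$ and lie entirely in $(X,X']\setminus\cE$ satisfy $\sum1/|g|\le B$.
\end{definition}

We will always have $\log X'\le Ye^Y$. We may then place in $\cE$ any $O(\log X')$ sets that each contain a proportion $O(e^{-4Y})$ of the integers in every dyadic interval of a covering of $(X,X']$.

\begin{lemma}\label{cost lemma}
If $p\le X<X'\le\exp(Ye^Y)$ and $(X,X']$ costs at most $B$, then $S_p(X')\ll YBS_p(X)$.
\end{lemma}

\begin{proof}
Given a chain from $p$ to a prime in $(X,X']\setminus\cE$, consider its last term that is at most $X$ or lies in $\cE$. The possible such terms have reciprocal sum at most $S_p(X)+1/p\le2S_p(X)$. By~\eqref{BT}, the possible next terms have reciprocal sum $O(YS_p(X))$. The rest of the chain multiplies this by at most~$B$.
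\end{proof}

The next lemma is the sieve of Ford, Konyagin, and Luca~\cite{FKL}, with a general weight. Given nonnegative numbers $u(m)$ for $m\ge2$, put $u(g)=\prod u(m_i)$. Call $g$ \emph{admissible at $t$} if $g'(t)$ is coprime to $w$ for every prefix $g'$, including the empty one. Let $U(t)$ be the sum of $u(g)$ over the words admissible at $t$.

\begin{lemma}\label{FKL lemma}
Let $\eta>0$, and suppose that $\phi(d)\sum_{\gcd(m,w)=d}u(m)\le1-\eta/4$ for every even $d\mid w$. Then, for $t$ coprime to $w$,
\[
1\le U(t)\le4w/\eta\qquad\text{and}\qquad\sum_mu(m)U(mt+1)\le U(t).
\]
\end{lemma}

\begin{proof}
Let $b$ be a reduced class modulo $w$, and let $d=\gcd(b-1,w)$, which is even. The congruence $mt+1\equiv b$ has $\phi(d)$ reduced solutions $t$ if $\gcd(m,w)=d$, and none otherwise. Summing from the last letter to the first, we find that words of length $k$ contribute at most $\phi(w)(1-\eta/4)^k$ to $\sum_{t\bmod w}U(t)$. This gives the upper bound. The other claims follow from $U(t)=1+\sum_mu(m)U(mt+1)$.
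\end{proof}

To check the hypothesis, we use the fact that the $z$-smooth integers $m$ with $\gcd(m,w)=d$ have reciprocal sum $1/\phi(d)$. Write $\zeta_w(s)=\prod_{\ell>z}(1-\ell^{-s})^{-1}$. For $u(m)=m^{-1-\eta}$ with $\eta=y^{-19/20}$, the left side of the hypothesis is at most $2^{-\eta}\zeta_w(1+\eta)\le2^{-\eta}(1+2z^{-\eta}/\eta)\le1-\eta/4$. Since $S_p(X)\le X^\eta U(p)/p$, we obtain
\begin{equation}\label{start}
S_p\big(\exp(Yy^{9/10})\big)\le p^{-1+o(1)}.
\end{equation}

The range just beyond this is the most delicate. There we use $U$ to turn words into paths of a Markov chain, and apply Lemma~\ref{test lemma}(b) at many points of one path.

\begin{lemma}\label{critical lemma}
If $y^{9/10}\le\rho\le y^3$, then $(e^{Y\rho},e^{2Y\rho}]$ costs at most $\exp(3Yy^{-1/10})$.
\end{lemma}

\begin{proof}
Put
\[
\eta=y^{-1/2},\qquad H=e^{1/\eta},\qquad\eta_1=\rho^{-1}y^{-1/10},\qquad\gamma=cy^{2/5}/\rho,
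\]
where $c>0$ is a small absolute constant. Let $u(m)=m^{-1}\max\{m^{-\eta},\frac12\}$ if $m$ is $z$-smooth, and $u(m)=\gamma m^{-1-\eta_1}$ otherwise. We have $\zeta_w(1+\eta_1)\ll1/(\eta_1\log z)\ll\rho y^{-9/10}$. Hence $2^{-\eta}+\gamma\zeta_w(1+\eta_1)\le1-\eta/4$, and Lemma~\ref{FKL lemma} applies.

\emph{Segments.} A \emph{segment} is a word $g$ with $H<|g|\le e^{2Y\rho}$ whose proper prefixes all have product at most $H$. The word of a chain in our interval splits uniquely into segments followed by a remainder with product at most $H$. Since $\sum_{m\ge2}m^{-2}<\frac23$,
\begin{equation}\label{short words}
\sum_{|g|\le H}\frac1{|g|}\le3H\qquad\text{and}\qquad\sum_{g\text{ a segment}}|g|^{-1-\eta_1}\le\frac{3H}{\eta_1}.
\end{equation}
A segment has type~$1$ if $|g|\le z$ and type~$2$ otherwise. As $H<z$, only its last letter can fail to be $z$-smooth. So a segment of type $j$ satisfies
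\[
u(g)\le|g|^{-1}\quad\text{and}\quad|g|^{-1-\eta_1}\le K_ju(g),\qquad\text{where }K_1=6,\ K_2=3/\gamma.
\]
For a segment $g$ admissible at $t$, put
\[
\tau=\frac{U(g(t))}{U(t)},\qquad\mu_t(g)=u(g)\tau,\qquad\kappa_t(g)=|g|^{-1-\eta_1}\tau^{1-20\eta}.
\]
Put $\mu_t(g)=\kappa_t(g)=0$ for other $g$. These depend only on $t$ modulo $w$. No segment is a proper prefix of another, so Lemma~\ref{FKL lemma} shows that $\mu_t$ has mass at most $1$. Also $\kappa_t(g)\le K_j\tau^{-20\eta}\mu_t(g)$.

\emph{One segment.} The segments with $\tau\ge|g|^{1/2}$ contribute at most $6e^{-10}+K_2z^{-10\eta}<\frac1{100}$ to $\sum_g\kappa_t(g)$. By~\eqref{short words}, those with $\tau<H^{-3}$ contribute at most $H^{-2}\cdot3H/\eta_1=o(1)$. Let $\mu_{t,j}$ be the restriction of $\mu_t$ to the remaining segments of type $j$. On these segments,
\[
\kappa_t(g)\le e^{60}K_j\mu_{t,j}(g)\quad\text{and}\quad\mu_{t,j}(g)\le1/H_j,\qquad\text{where }H_1=\sqrt H,\ H_2=\sqrt z.
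\]
In particular $\sum_g\kappa_t(g)\le y^3$ for every $t$.

Put $\xi_1=y^{-1/5}$ and $\xi_2=y^{1/5}/\rho$. Call a prime $q$ \emph{$j$-rich} if the words of chains starting at $q$ have $\mu_{q,j}$-measure exceeding $2\xi_j$. Since $K_j\xi_j=o(1)$, for a prime $q$ that is neither $1$-rich nor $2$-rich the sum of $\kappa_q(g)$ over such words is at most $\frac1{10}$.

\emph{Blocks of segments.} Let $n=\lfloor Yy^{-1/4}\rfloor$ and $r_j=\lceil15Y/\log H_j\rceil$. Consider the chains from $q$ made of $n$ segments $g_1,\dots,g_n$, which begin at primes $t_1=q,t_2,\dots,t_n$. Give such a chain the weight $\prod_i\kappa_{t_i}(g_i)$. The chains for which fewer than $r_1+r_2$ of the $t_i$ are rich have total weight at most
\[
2^n10^{-n}(10y^3)^{r_1+r_2}\le\tfrac14.
\]
Let $\beta(q)$ be the total weight of the other chains. In each of them, for some $j$, at least $r_j$ of the $t_i$ are $j$-rich.

To sum $\beta(q)$ over a dyadic interval, fix the class of $q$ modulo $w$, the segments $g_1,\dots,g_n$, the type $j$, and a set of $r_j$ indices $i$. For each such $i$, transport $\mu_{t_i,j}$ to the concatenated words $g_1\cdots g_{i-1}g$, and discard the imprimitive words, which cannot belong to a chain from $q$. The resulting measures are now fixed. Their supports are disjoint, because their words have different numbers of segments.

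Apply Lemma~\ref{test lemma}(b) with $\nu_0=1$ and $h=\lceil Y^3\rceil$. Its hypothesis on $\xi_j$ holds, since $r_j(\log h)/(Y\rho)$ is $O(y^{-2/5})$ for $j=1$ and $O(1/\rho)$ for $j=2$. The $q$ for which these segments form a chain, with all the chosen $t_i$ being $j$-rich, therefore make up a proportion at most
\[
\big(C_1\xi_j^{-17}H_j^{-1/2}\big)^{r_j}\le H_j^{-r_j/3}\le e^{-5Y}
\]
of the integers in the interval. Summing over the fixed data, the mean of $\beta$ over these integers is at most $2w\,2^ny^{3n}e^{-5Y}\le e^{-4Y}$. We may thus place the primes with $\beta(q)>\frac14$ in $\cE$.

For chains avoiding $\cE$, each complete block of $n$ segments has total weight at most $\frac12$, and an incomplete block has total weight at most $ny^{3n}$. The factors $\tau$ telescope along a chain. Removing them and the exponent $\eta_1$, and including the remainder, gives
\[
\sum\frac1{|g|}\le e^{2Y\rho\eta_1}\cdot\frac{4w}\eta\cdot2ny^{3n}\cdot3H\le\exp(3Yy^{-1/10}).\qedhere
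\]
\end{proof}

\begin{lemma}\label{middle lemma}
If $y^3\le\rho\le e^{Y/2}$, then $(e^{Y\rho},e^{Y\rho^2}]$ costs at most $B$, where
\[
\log B\ll\sqrt{Y\log\rho}+\frac{Y\log\log y}{\log\rho}.
\]
\end{lemma}

\begin{proof}
Put $n=\lceil20Y/\log\rho\rceil$, and call a multiplier small if it is at most $Y^{21}$. Lemma~\ref{test lemma}(a) applies on our interval for every $r\le n$, with $h=\lceil Y\rho^2\rceil$ and some $\xi\ll y/\rho$.

We claim that, after removing an exceptional set, the sum of $1/m$ over small $m$ with $mq+1$ prime is at most
\[
\tau=C\min\{\log y,\log n\},
\]
where $C$ is a large absolute constant. The bound $C\log y$ holds for all $q$ by Brun--Titchmarsh, so suppose that $n<y$. Then $\log\rho>20Y/y$. The $q$ having $n$ such multipliers form a proportion $\ll(Y^{21}\xi)^n\le\rho^{-n/4}\le e^{-5Y}$. We place them in $\cE$, and the claim follows.

Let $\theta=Y/\rho+(C'\tau)^{100}$ with $C'$ a large absolute constant. Give a step from $q$ to $q'=mq+1$ the weight $m^{-1}(\log q/\log q')^\theta$. Place in $\cE$ the exceptions to Proposition~\ref{BT prop} with $T=4Y$, for each $M=2^iY^{21}\le e^{Y\rho^2}$. For $q\notin\cE$, the steps that are not small then have total weight
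\[
\ll\sum_M\bigg(\frac{Y+\log M}{\log q\log M}+M^{-1/1000}\bigg)\bigg(1+\frac{\log M}{\log q}\bigg)^{-\theta}\ll\frac y\rho+\frac1\theta+Y^{-1/50}.
\]
This is at most $(8\tau)^{-100}$. Consequently, the $n$-step chains from $q$ that avoid $\cE$, and have at least $n/100$ steps that are not small, have total weight at most $(2\tau)^n(8\tau)^{-n}\le\frac14$.

For the other $n$-step chains we average over the starting point. Fix the word, and apply Lemma~\ref{test lemma}(a) to its prefixes that end in a small letter. On summing over words, each small letter contributes $O(\xi y)=O(\rho^{-1/3})$, and each other letter contributes at most
\[
\sum_{m\ge2}\frac1m\bigg(1+\frac{\log m}{Y\rho^2}\bigg)^{-\theta}\le\frac{Y\rho^2}{\theta-1}\le2\rho^3.
\]
The mean total weight on a dyadic interval is thus at most $e^{O(n)}\rho^{-0.33n+0.03n}\le\rho^{-n/4}\le e^{-5Y}$. Place in $\cE$ the primes for which this total weight exceeds $\frac14$.

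Each complete block of $n$ steps now has total weight at most $\frac12$, and an incomplete block has total weight at most $(2\tau)^n$. Removing the logarithmic factors gives $B\le2\rho^\theta(2\tau)^n$. The lemma follows because $\tau^{100}\ll\sqrt n$ and $\log2\tau\ll\log\log y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Start from~\eqref{start} and use Lemma~\ref{cost lemma} repeatedly. After $O(\log y)$ applications of Lemma~\ref{critical lemma} we reach $e^{Y\rho_0}$ with $y^3\le\rho_0\le2y^3$, having lost a factor $p^{o(1)}$. Then apply Lemma~\ref{middle lemma} with $\rho=\rho_0,\rho_0^2,\rho_0^4,\dots$ for as long as $\log\rho\le\ep^2Y$. There are $O(y)$ such intervals, and they reach beyond $\exp(p^{\ep^2})$. Both terms in the bound for $\log B$ form geometric series, with total $O(\ep Y)+o(Y)$.
\end{proof}

\section{Counting $n$ below which $p$ occurs}\label{N sec}

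For larger $X$ we need the following result, which is proved in the appendix.

\begin{proposition}\label{AP prop}
Let $0<\delta<\frac12$ and $A>0$. There is a set $\cE$ of primes with
\begin{equation}\label{tail}
\sum_{q\in\cE,\ q>X}\frac1q\ll_{\delta,A}(\log X)^{-A}\qquad(X\ge2)
\end{equation}
such that for every $q\notin\cE$ and all $1+\delta\le s\le t\le1/\delta$,
\[
\bigg|\,q\sum_{\substack{q^s<q'\le q^t\\ q'\equiv1\ (\mathrm{mod}\ q)}}\frac1{q'}-\log\frac ts\bigg|\le\delta.
\]
\end{proposition}

\begin{proposition}\label{upper prop}
For $0<\ep<\frac12$ and $X\ge3$, we have $S_p(X)\ll_\ep(\log X)^{1+\ep}p^{-1+C_2\ep}$.
\end{proposition}

\begin{proof}
We may assume that $p$ is large in terms of $\ep$. Put $\theta=1+\ep$, $X_0=\exp(p^{\ep^2})$, $A=\ep^{-2}$, and $n_0=\lceil A\rceil+3$. Let $\delta>0$ be small in terms of $\ep$. Call a step from $q$ to $q'=mq+1$ \emph{short} if $m\le(\log\log q)^{21}$, \emph{long} if $q'>q^{1+\delta}$, and \emph{medium} otherwise. Put $f(q)=q^{-1}(\log q)^{-\theta}$, and give the step the weight $f(q')/f(q)$.

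Outside a set $\cE$ satisfying~\eqref{tail}, every large prime $q$ has the following four properties. Here $o(1)$ refers to $q\to\infty$ and the $O$-constants are absolute.
\begin{enumerate}
\item The long steps from $q$ have total weight at most $1/\theta+O(\delta)$.
\item The medium steps from $q$ have total weight $O(\delta)+o(1)$.
\item Fewer than $n_0$ chains of positive length from $q$ consist entirely of short steps.
\item The long steps from $q$ that can be followed by a short step have total weight $o(1)$.
\end{enumerate}
Property~(1) follows from Proposition~\ref{AP prop} by partial summation, with Brun--Titchmarsh for $q'>q^{1/\delta}$. For (2) and~(3), let $q\in(e^L,2e^L]$. Property~(2) follows from Proposition~\ref{BT prop} with $T=(A+3)\log L$, summed over dyadic $M$. If~(3) fails, there are $n_0$ such chains of length at most $n_0$. Their words can be chosen in $L^{o(1)}$ ways. By Lemma~\ref{test lemma}(a) with $h=\lceil L\rceil$, this happens for a proportion at most $L^{-n_0+o(1)}$ of the interval.

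For~(4), fix the short multiplier $m'$. By the two-dimensional sieve, there are $O(m'M/(\phi(m')\log^2M))$ integers $m\in(M,2M]$ for which $mq+1$ and $m'(mq+1)+1$ are both prime. Sum over $m'\ll_\delta(\log\log M)^{21}$, divide by $M$, and sum over dyadic $M\gg q^\delta$.

Now let $\Sigma$ be the sum of $f$ over $\cA_p\cap(X_0,X]$. For each prime of this set outside $\cE$, choose a chain to it from $p$. Take the longest final part of that chain that lies in $(X_0,X]\setminus\cE$ and has only short steps. Let $q'$ be its first term and $q$ the preceding term. By~(3), a given $q'$ accounts for at most $n_0f(q')$ of $\Sigma$, and for at most $f(q')$ if no short step leaves $q'$.

The primes $q$ that arise and satisfy $q\le X_0$ or $q\in\cE$ have reciprocal sum $\ll_\ep S_p(X_0)+1/p\ll S_p(X_0)$. For every $q$ we trivially have $\sum_{m\ge1}f(mq+1)\ll_\ep1/q$. For any other $q$, the step to $q'$ is medium or long. Hence
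\[
\Sigma\le O_\ep\big(S_p(X_0)\big)+\bigg(\frac1\theta+O(n_0\delta)+o(1)\bigg)\Sigma.
\]
The coefficient on the right is at most $1-\ep/2$ when $\delta$ is small and $p$ is large. Thus $S_p(X)\le S_p(X_0)+(\log X)^\theta\Sigma\ll_\ep(\log X)^\theta S_p(X_0)$, and Proposition~\ref{apriori} completes the proof.
\end{proof}

\begin{proposition}\label{lower prop}
For $0<\ep<\frac12$ and $X\ge p$, we have
\[
S_p(X)\gg_\ep\min\big\{(\log p)^{-2},\ (\log X)^{1-\ep}p^{-1-\ep}\big\}.
\]
\end{proposition}

\begin{proof}
Again assume that $p$ is large, and put $Y=\log p$. Since $\int_0^\infty e^{-(1-\ep)v}\,dv>1+\ep$, we can choose $\beta>0$ and an integer $K$, depending only on $\ep$, such that
\[
\beta\sum_{k=2}^Ke^{-(1-\ep)\beta k}\ge1+\frac\ep2.
\]
Let $J_i$ be the set of primes with $i\beta<\log\log q\le(i+1)\beta$, and let $s_i$ be the reciprocal sum of $\cA_p\cap J_i$. Put
\[
i_0=\lceil\ep Y/\beta\rceil\qquad\text{and}\qquad b_i=\frac\beta{2p}e^{(1-\ep)\beta(i-i_0-K)}.
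\]
We claim that $s_i\ge b_i$ whenever $i\ge i_0$ and $b_i\le Y^{-2}$. Together with $S_p(X)\ge1/p$, this implies the proposition.

For $i\le i_0+K$ the claim follows from the Siegel--Walfisz theorem modulo $p$. For larger $i$ we use induction. Apply Proposition~\ref{AP prop} with $A=2/\ep$ and with $\delta$ small in terms of $\ep$. The exceptional primes in $\bigcup_{j\ge i_0}J_j$ have reciprocal sum $O_\ep(p^{-2})$. So for $2\le k\le K$ we can select nonexceptional primes from $\cA_p\cap J_{i-k}$ with reciprocal sum $(1+o(1))b_{i-k}$. Let $\cQ$ be the set of all selected primes, and let $s\ll_\ep b_i$ be its reciprocal sum.

Every prime in $J_i$ that is $1$ modulo a member of $\cQ$ lies in $\cA_p$. Use Proposition~\ref{AP prop} for single members of $\cQ$ and~\eqref{BT} for pairs. Since $i\beta\ll Y$, inclusion--exclusion gives
\[
s_i\ge\Big(1-\frac\ep{10}\Big)\beta s-O(Ys^2)\ge\Big(\Big(1-\frac\ep{10}\Big)\Big(1+\frac\ep2\Big)-o(1)\Big)b_i\ge b_i.\qedhere
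\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{N thm}]
The upper bound is trivial if $\log x\ge p$. Otherwise Proposition~\ref{upper prop} gives
\[
N(x,p)\le xS_p(x)\ll_\ep x(\log x)p^{-1+(C_2+1)\ep}.
\]
For the lower bound, choose a subset $\cQ$ of $\cA_p\cap[p,x]$ whose reciprocal sum $s$ satisfies $\min\{S_p(x),\frac14\}\le s\le\frac12$. Then
\[
N(x,p)\ge\sum_{q\in\cQ}\Big\lfloor\frac xq\Big\rfloor-\frac{xs^2}2\ge\frac{xs}4\gg_\ep xp^{-2\ep}\min\bigg\{1,\frac{\log x}p\bigg\}
\]
by Proposition~\ref{lower prop}. As $\ep$ is arbitrary, the theorem follows.
\end{proof}

\section{Counting $n$ below which a small prime is missing}\label{P sec}

\begin{lemma}\label{dense lemma}
Let $\ep>0$. If $X$ is large in terms of $\ep$ and $p\le(\log X)^{1-\ep}$, then $S_p(X)\gg_\ep\log\log X$.
\end{lemma}

\begin{proof}
For bounded $p$, the primes congruent to $1\pmod p$ suffice. For large $p$, Proposition~\ref{lower prop} gives $S_p(X_1)\gg_\ep(\log p)^{-2}$ when $\log X_1=p^{1+\ep/2}$.

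Let $c>0$ be a small absolute constant. For $Z\ge X_1$, choose $\cQ\subset\cA_p\cap[p,Z]$ with reciprocal sum $s$ between $\frac12\min\{S_p(Z),c\}$ and $c$. Use the same inclusion--exclusion as before, with Bombieri--Vinogradov for single members and Brun--Titchmarsh for pairs. For $Z'\ge Z^{10}$ this gives
\begin{equation}\label{growth}
S_p(Z')\ge\big(s-O(s^2)\big)\log\frac{\log Z'}{10\log Z}-O\bigg(\frac1{\log Z}\bigg).
\end{equation}
In particular $S_p(Z^C)\ge2\min\{S_p(Z),c\}$ for an absolute constant $C$. After $O(\log\log p)$ iterations we reach $X_2$ with $S_p(X_2)\ge c$ and $\log X_2\le p^{1+\ep}\le(\log X)^{1-\ep^2}$. Now apply~\eqref{growth} with $Z=X_2$ and $Z'=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{P thm}]
We may assume that $\ep<1$. For the upper bound, choose one prime $p$ with $\frac12(\log x)^{1+\ep}\le p<(\log x)^{1+\ep}$. Theorem~\ref{N thm} gives $N(x,p)=o(x)$.

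For the lower bound, put $X=\exp((\log x)^{1-\ep/2})$ and let $p\le(\log x)^{1-\ep}$. If $q\notin\cA_p$, then $q-1$ has no prime factor in $\cA_p$. By the upper-bound sieve and Lemma~\ref{dense lemma}, for $t\ge X$ the number of such $q\le t$ is
\[
\ll\frac t{\log t}e^{-S_p(t)}\le\frac t{(\log t)^{1+c(\ep)}},\qquad c(\ep)>0.
\]
So for large $x$, the primes $q>X$ outside $\cA_p$ have reciprocal sum at most $1$, uniformly in $p$.

By the Tur\'an--Kubilius inequality, all but $o(x)$ integers $n\le x$ have at least $k=\lfloor\frac\ep4\log\log x\rfloor$ distinct prime factors exceeding $X$. This exceptional set does not depend on $p$. Among the remaining integers, at most $x/k!\ll_\ep x/(\log x)^2$ have no prime factor in $\cA_p$. Summing over $p\le(\log x)^{1-\ep}$ finishes the proof.
\end{proof}

\appendix
\section{Primes congruent to $1$ modulo most large primes}

We deduce Proposition~\ref{AP prop} from the estimate of~\cite{O}. The ideas of exchanging primes for rough numbers, and of using many disjoint families of marks, come from that paper. The use of limiting measures on factorizations is in the spirit of Bombieri's asymptotic sieve~\cite{B}.

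\subsection{Statements and notation}

Put $L=\log x$, $W=\exp(L^{0.24})$, and $V(z)=\prod_{\ell\le z}(1-1/\ell)$. An integer is \emph{$z$-rough} if it has no prime factor at most $z$. Let $R$ be the indicator function of the $W$-rough integers, and put $\widetilde R=R/V(W)$ and $\vartheta=\one_{\mathbb P}\log$.

Given fixed exponents $0.1<a_1<\dots<a_K<0.2$, the $i$th \emph{band} is the set of primes in $[\exp(L^{a_i}),\exp(2L^{a_i})]$. Let $V_i=\log2+o(1)$ be its reciprocal sum, and let $\omega_i(h)$ be the number of its members dividing $h$. Define
\[
\cW(h)=\prod_{i=1}^K\frac{2^{1-\omega_i(h)}\omega_i(h)}{V_i},
\]
so that $0\le\cW\le2^K$ for large $x$. The following is the one-sided marked Type~II estimate of~\cite[Section~3]{O}, with damping parameter $\frac12$, coefficient exponent $2$, and no twist.

\begin{theorem}[OpenAI]\label{type II}
Fix $\eta,D>0$, let $K$ be sufficiently large in terms of $\eta$ and $D$ only, and fix $a_1,\dots,a_K$ as above. Let $M,N\ge x^\eta$ with $MN\asymp x$, and let $J\subset[M,2M]$ be an interval. Suppose that $|F|\le1$ and that $F(\ell h)=F(h)$ for every prime $\ell$ in the bands. Suppose that $\beta_n$ is supported on $W$-rough integers in $[N,2N]$, with $|\beta_n|\le L^2$. Then
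\[
\sum_{m\in J}\sum_n\frac{\vartheta(m)-\widetilde R(m)}{\log m}\,\beta_n\,F(mn-1)\cW(mn-1)\ll xL^{-D}.
\]
The implied constant may depend on all the fixed parameters.
\end{theorem}

From now on we fix $0<\delta<\frac12$ and $A>0$, on which implied constants may depend, and put $I=(x,(1+\delta)x]$.

\begin{proposition}\label{local prop}
For large $x$, the primes $q\in[x^\delta,x^{1-\delta}]$ for which
\[
\bigg|\frac q{\delta x}\sum_{\substack{n\in I\\ n\equiv1\ (\mathrm{mod}\ q)}}\vartheta(n)-1\bigg|>\delta
\]
have reciprocal sum at most $L^{-A}$.
\end{proposition}

Proposition~\ref{AP prop} follows from this. Apply it with $A+1$ in place of $A$, with a much smaller $\delta'$ in place of $\delta$, and with $x$ running over the powers of $1+\delta'$. The union of the exceptional sets satisfies~\eqref{tail}. For large $q$ outside this union, summing over the intervals $I$ gives the required estimate with error $O(\delta'\log(1/\delta))+o(1)$, the $O$-constant being absolute.

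If Proposition~\ref{local prop} fails, then along a sequence $x\to\infty$ there are sets $\cQ$ of such primes, with reciprocal sum at least $\frac12L^{-A}$, on which the deviation has constant sign. Define
\[
\langle f\rangle=\bigg(\delta x\sum_{q\in\cQ}\frac1q\bigg)^{-1}\sum_{q\in\cQ}\ \sum_{\substack{n\in I\\ n\equiv1\ (\mathrm{mod}\ q)}}f(n).
\]
It suffices to show that $\langle\vartheta\rangle\to1$ along a subsequence.

Each $n$ is counted at most $2/\delta$ times in this average. So if $|f|\le L^{O(1)}$, the $O(x/W)$ integers divisible by the square of a prime exceeding $W$ contribute $o(1)$. Also, for $d\le x^{\delta/2}$ and $2\le z\le x^{\delta/10}$, the fundamental lemma of the sieve, applied for each $q$, gives
\begin{equation}\label{fundamental}
\big\langle\one_{d\mid n,\ n/d\text{ is $z$-rough}}\big\rangle=\frac{V(z)}d\Big(1+O\big(e^{-\delta L/(3\log z)}\big)+o(1)\Big).
\end{equation}

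\subsection{Removing the marks}

\begin{lemma}\label{mark lemma}
Fix $0<\eta\le\delta/10$ and $\kappa>0$. For large $x$ there is a function $\Psi\colon\mathbb N\to[0,1]$ with the following properties.

\smallskip
\noindent{\rm(a)} For $z\in\{W,x^\eta\}$, we have $\big\langle(1-\Psi(n-1))\one_{n\text{ is $z$-rough}}\big\rangle\le\kappa V(z)$.

\smallskip
\noindent{\rm(b)} Suppose that $b(m,m')$ vanishes unless $m'$ is $W$-rough, and that $b$ and $\partial b/\partial\log m$ are $O(1)$ for real $m$ with $mm'\asymp x$. Then
\[
\bigg\langle\Psi(n-1)\sum_{\substack{mm'=n\\ x^\eta<m\le x^{1-\eta}}}(\vartheta-\widetilde R)(m)\,b(m,m')\bigg\rangle=o(1).
\]
\end{lemma}

\begin{proof}
Put $B=A+3$, and choose $K$ as in Theorem~\ref{type II} with $D=2B$. Take $r$ disjoint fixed lists of $K$ exponents, with associated weights $\cW_1,\dots,\cW_r$, and define
\begin{equation}\label{Psi}
\Psi=1-\prod_{j\le r}(1-2^{-K}\cW_j)=\sum_{j\le r}2^{-K}\cW_j\prod_{i<j}(1-2^{-K}\cW_i).
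\end{equation}

For~(a), write $n=1+qdk$, where $d$ is composed of primes from the $rK$ bands and $k$ is free of them. Then $\Psi(n-1)=\Psi(d)$. Let $\Pi=\prod(1-1/\ell)$ over all band primes. Given $q$ and $d\le x^{\delta/2}$, the two-dimensional sieve in $k$ bounds the number of $z$-rough $n\in I$ by $O(xV(z)\Pi/(q\phi(d)))$, with a constant independent of $r$. Here $\phi(d)\gg d$. The values $d>x^{\delta/2}$ account for $o(x/(qL))$ integers $n$, by Rankin's trick with exponent $1/\log W$.

Under the probability distribution $\Pi/d$, the variables $\cW_j(d)$ are independent. Each is at least $1$ with probability $\gg_K1$, since this holds when $d$ has exactly one prime from each of its bands. Hence the mean of $1-\Psi(d)$ is at most $(1-c_K)^r$ for some $c_K>0$. Taking $r$ large proves~(a).

For~(b), let $F_0(h)=\min\{1,\frac\delta2\#\{q\in\cQ\colon q\mid h\}\}$. The truncation has no effect for $h\le2x$. The function $F_0\prod_{i<j}(1-2^{-K}\cW_i)$ is an admissible $F$ for the $j$th list of bands. By~\eqref{Psi}, Theorem~\ref{type II} therefore holds with $F_0\Psi$ in place of $F\cW$.

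Split the range of $m$ into $O(L^{B+1})$ intervals of ratio at most $1+L^{-B}$. On an interval with left endpoint $M$, replace $b(m,m')\log m$ by its value at $M$, and replace the condition $mm'\in I$ by $Mm'\in I$. Since $|F_0\Psi|\le1$ and $|\vartheta-\widetilde R|(m)\le\log m$, these changes alter the unnormalized sum by $O(xL^{2-B})$ in all. Each interval then contributes $O(xL^{-2B})$ by the theorem, with $N=x/M$. The total is $o(xL^{-A})$, as required.
\end{proof}

\subsection{Derivation of the asymptotic formula}

Let $\Delta_j$ be the open simplex $\{u_i>0,\ u_1+\dots+u_j=1\}$. For $j\ge2$ and compactly supported continuous $\varphi$ on $\Delta_j$, consider
\[
\bigg\langle L^{1-j}\sum_{p_1\cdots p_j=n}\vartheta(p_1)\cdots\vartheta(p_j)\,\varphi\Big(\frac{\log p_1}{\log n},\dots,\frac{\log p_j}{\log n}\Big)\bigg\rangle.
\]
By~\eqref{fundamental}, these positive functionals are bounded on each compact set. After passing to a subsequence, they converge for every $j\ge2$ to symmetric Radon measures $\sigma_j$. We \emph{define} $\sigma_1$ to be the unit mass on the point $\Delta_1$.

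\begin{lemma}\label{merge lemma}
For $j\ge1$ and every nonnegative Borel function $\varphi$ on $\Delta_j$,
\[
\int u_1\varphi\,d\sigma_j=\int\varphi(u_0+u_1,u_2,\dots,u_j)\,d\sigma_{j+1}(u_0,\dots,u_j).
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is smooth and supported where all $u_i>3\eta_0$, with $0<\eta_0\le\delta/10$. Take $0<\eta<\eta_0$, and let $\Psi$ be as in Lemma~\ref{mark lemma}. For an arithmetic function $f$, write
\[
[f]=\bigg\langle\frac{\Psi(n-1)}{L^j}\sum_{mp_2\cdots p_j=n}f(m)\vartheta(p_2)\cdots\vartheta(p_j)\,\varphi\Big(\frac{\log m}{\log n},\frac{\log p_2}{\log n},\dots,\frac{\log p_j}{\log n}\Big)\bigg\rangle.
\]
We first claim that
\begin{equation}\label{left side}
[\widetilde R\log]=\int u_1\varphi\,d\sigma_j+O_{\varphi,\eta}(\kappa)+o(1).
\end{equation}
For $j=1$ this follows from~\eqref{fundamental} and Lemma~\ref{mark lemma}(a), both with $z=W$. For $j\ge2$, part~(b) of that lemma replaces $\widetilde R$ by $\vartheta$, and part~(a) then removes $\Psi$.

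Next use the exact identity $\widetilde R\log=(\Lambda R)*\widetilde R$. Higher prime powers contribute $o(1)$, so we may write $m=dk$ with weight $\vartheta(d)R(d)\widetilde R(k)$. We make four changes in turn, using $0\le\Psi\le1$ for all upper bounds.

First discard the terms with $k\le x^\eta$. In these terms $n/k$ is $x^{\eta_0}$-rough, so by~\eqref{fundamental} they contribute
\[
\ll_\varphi\frac1L\sum_{k\le x^\eta}\frac{\widetilde R(k)}k\le\frac1{LV(x^\eta)}\ll\eta.
\]
Second, discard the terms with $k>x^{1-\eta}$. These occur only when $j=1$, and have $d\le2x^\eta$. By~\eqref{fundamental} with $z=W$ they contribute $\ll_\varphi L^{-1}\sum_{d\le2x^\eta}\vartheta(d)/d\ll\eta$. Third, replace $\widetilde R(k)$ by $\vartheta(k)$, using Lemma~\ref{mark lemma}(b). Fourth, discard the terms with $d\le x^\eta$. In these terms $n/d$ is now $x^{\eta_0}$-rough, so they too contribute $O_\varphi(\eta)$.

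Every remaining $n$ is $x^\eta$-rough, so removing $\Psi$ costs $O_{\varphi,\eta}(\kappa)$. What is left is the sum defining $\sigma_{j+1}$, for the function $\varphi(u_0+u_1,u_2,\dots,u_j)$ with a cutoff. Its limit points lie between the integral of this function over $\{u_0,u_1>2\eta\}$ and its integral over $\Delta_{j+1}$. Compare with~\eqref{left side}, and let first $\kappa$ and then $\eta$ tend to $0$.
\end{proof}

\begin{lemma}\label{Lebesgue lemma}
For $j\ge2$, the measure $\sigma_j$ is Lebesgue measure $du_1\cdots du_{j-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{merge lemma} and induction, each $\sigma_j$ has finite mass $c_j$. For nonnegative integers $a_i$, put $G(a_1,\dots,a_j)=\int\prod_i(u_i^{a_i}/a_i!)\,d\sigma_j$. When $a_1\ge1$, that lemma and the binomial theorem give
\[
a_1G(a_1,\dots,a_j)=\sum_{b+b'=a_1-1}G(b,b',a_2,\dots,a_j).
\]
The sum has $a_1$ terms. By symmetry and induction on $\sum a_i$, it follows that $G(a_1,\dots,a_j)=c_{j+\sum a_i}$. The case $j=1$ shows that $c_n=1/(n-1)!$. By Dirichlet's integral, these are exactly the moments of Lebesgue measure, and moments determine a finite measure on a bounded set.
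\end{proof}

\begin{proof}[Proof of Proposition~\ref{local prop}]
Fix $0<\eta\le\delta/10$, and sort the $x^\eta$-rough integers by their number of prime factors. Lemma~\ref{Lebesgue lemma} gives
\[
L\big\langle\one_{n\text{ is $x^\eta$-rough}}\big\rangle=\langle\vartheta\rangle+\sum_{2\le j\le1/\eta}\frac1{j!}\int_{\substack{u\in\Delta_j\\ \text{all }u_i>\eta}}\frac{du_1\cdots du_{j-1}}{u_1\cdots u_j}+o(1).
\]
By the prime number theorem, the same formula holds for the ordinary average over $n\in I$, with $1$ in place of $\langle\vartheta\rangle$. By the fundamental lemma, both left sides equal $LV(x^\eta)(1+O(e^{-\delta/(3\eta)})+o(1))$. Subtracting,
\[
\limsup|\langle\vartheta\rangle-1|\ll\eta^{-1}e^{-\delta/(3\eta)}.
\]
Letting $\eta\to0$ gives $\langle\vartheta\rangle\to1$, contrary to the choice of $\cQ$.
\end{proof}

\end{document}
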